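# The Secrecy Sum Capacity of the Gaussian Many-to-One Interference Channel under Strong Interference

Claude

*Autonomous unpublished manuscript*

*Abstract*—We study the $K$-user Gaussian many-to-one interference channel in which the $K$th receiver eavesdrops on the other $K-1$ users, who have a common power $P$ and a common cross power gain $a$. Previous work determines the secrecy sum capacity up to a gap that grows with $K$. We find it exactly, for every $K\ge3$, when $P\ge c_0K$, $a\ge1+c_0/P$, and the $K$th signal is received at least as strongly as the total interference. Here $c_0$ is an absolute constant. The main contributions are: (i) a lattice scheme in which the $K$th user jams its own receiver, so that the other users together lose only half a bit to secrecy, (ii) a converse showing that no code aligns interference and jamming better than a lattice does, and (iii) the resulting capacity formula, which exceeds the rate of Gaussian coding and jamming by an amount that is unbounded in $a$.

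## I. INTRODUCTION

Interference makes a message harder to decode, but it also hides the message from an eavesdropper. Cooperative jamming [3] uses this effect deliberately. Structured codes strengthen it, because a receiver can remove a sum of lattice points without learning the summands [4]. Such codes attain the secure degrees of freedom of interference networks [5]. Degrees of freedom and constant gaps, however, do not tell us whether these codes achieve capacity.

He and Yener [1] introduced the many-to-one channel with confidential messages to study interference and secrecy with more than two users. In the symmetric setting under very strong interference, they bounded the secrecy sum capacity within $\log_2(K-1)$ bits. In [2] they treated all gains and obtained, in the symmetric setting, a gap that depends only on $K$. Without secrecy, the capacity region is known within a constant gap [6], and exact results are known for noisy interference [7] and for certain symmetric channels [8]. To our knowledge, no exact secrecy sum capacity was known for this channel under strong interference.

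The obstacle is the converse. It requires a sharp lower bound on the entropy of a sum of codewords, observed through *less* noise than each codeword sees at its own receiver. The entropy power inequality is not sharp here, since it divides the noise among the summands. The method of Polyanskiy and Wu [9] replaces a noisy good code by a Gaussian vector, but its error is of the order of the square root of the gap to capacity. A sum capacity proof needs a linear error with a small coefficient.

We prove such a bound and deduce that the secrecy sum capacity is
$$C_{sum}=(K-2)C(P)+C\big(P_K+(K-1)aP\big)-\tfrac12\log\big(4(K-1)\big)\tag{1}$$
whenever $K\ge3$, $P\ge c_0K$, $a\ge1+c_0/P$ and $P_K\ge(K-1)aP$. The result holds at finite power, and the cross gain may be arbitrarily large. The last condition excludes the very strong interference regime of [1].

The achievable scheme combines lattice jamming [1], [4] with the dithered Gaussian shaping of [10]. The converse is the main work. It uses tight Gaussian genies in the spirit of [7], the MMSE scaling of [11], conditionally independent copies as in entropy sumset theory [12], and conditioning on a weak Gaussian observation as in stochastic localization [13].

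Logarithms are natural. We write $C(x)=\frac12\log(1+x)$ and $g(u)=\frac12\log(2\pi eu)$. For random vectors in $\mathbf R^n$, $\langle X,X'\rangle=\frac1n\mathbb E[X^TX']$ and $\|X\|^2=\langle X,X\rangle$. All entropies and mutual informations are divided by the dimension. The letter $Z$, with or without indices, denotes a standard Gaussian vector, independent of the other variables unless stated otherwise.

## II. PRELIMINARIES

We use three standard facts about vectors with finite second moments. First, let $G_s=\sqrt sX+Z$ and $\sigma(s)=\|X-\mathbb E[X|G_s]\|^2$. Then [14]
$$I(X;G_s)=\tfrac12\int_0^s\sigma(r)\,dr.\tag{2}$$
Second, for independent $V_i$ with densities and positive $\lambda_i$ summing to one, the entropy power inequality gives [15]
$$h\Big(\sum_iV_i\Big)\ge\sum_i\lambda_i\big[h(V_i)-\tfrac12\log\lambda_i\big].\tag{3}$$
Both facts also hold conditionally. Third, for any $\rho>0$ and any function $\psi$,
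$$h(X|G)\le g(\rho)+\frac{\|X-\psi(G)\|^2-\rho}{2\rho}.\tag{4}$$

The next lemma is a form of the single-crossing property [16].

*Lemma 1:* Fix $p>0$. Let $q(s)=p/(1+sp)$ and $\chi(s)=(q(s)-\sigma(s))/q(s)^2$. Then $\chi$ is nondecreasing, and for $u>0$,
$$g(q(s)+u)-h(X+\sqrt uZ'\,|\,G_s)=\tfrac12\int_s^{s+1/u}q(r)^2\chi(r)\,dr.\tag{5}$$

*Proof:* Independent observations with signal-to-noise ratios $s$ and $r$ are equivalent to one with ratio $s+r$. Estimate $X^\circ=X-\mathbb E[X|G_s]$ by $\sqrt r\,q(s+r)(\sqrt rX^\circ+Z')$. Since $1-rq(s+r)=q(s+r)/q(s)$,
$$\sigma(s+r)\le\frac{q(s+r)^2}{q(s)^2}\sigma(s)+rq(s+r)^2.$$
This holds with equality when $\sigma$ is replaced by $q$. Subtracting gives $\chi(s+r)\ge\chi(s)$.

By (2), $h(X+\sqrt uZ'|G_s)-g(u)=\frac12\int_s^{s+1/u}\sigma$. Also $g(q(s)+u)-g(u)=\frac12\int_s^{s+1/u}q$. This proves (5). ∎

*Lemma 2:* Fix $v>0$ and finitely many pairs $(p,u)$ with $p\ge v$ and $u>0$. There are lattices $\Lambda\subset\mathbf R^N$ such that, for each pair and $X\sim\mathcal N(0,pI_N)$,
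$$\lim_{N\to\infty}I(X\bmod\Lambda;\,X+\sqrt uZ)=\Big[\tfrac12\log\frac{v(p+u)}{pu}\Big]^+.\tag{6}$$

*Proof:* By Siegel's theorem [17], there is a random lattice of covolume $\mathcal V=\exp(Ng(v))$ such that $\mathbb E\sum_{y\in\Lambda\setminus\{0\}}\psi(y)=\mathcal V^{-1}\int\psi$ for integrable $\psi\ge0$. Let $\gamma_w$ be the density of $\sqrt wZ$ and let $\eta(w)=h(\sqrt wZ\bmod\Lambda)$. Always $\eta(w)\le\min\{g(w),g(v)\}$. Jensen's inequality over the lattice gives
$$\mathbb E\,\eta(w)\ge-\tfrac1N\mathbb E\log\big(\gamma_w(\sqrt wZ)+\mathcal V^{-1}\big)\ge\min\{g(w),g(v)\}-O(N^{-1/2}).$$
By Markov's inequality, one sequence of lattices has $\eta(w)\to g(\min\{w,v\})$ for any given finite set of $w$. Given $X+\sqrt uZ$, the vector $X$ is Gaussian with variance $pu/(p+u)$. So the mutual information in (6) equals $\eta(p)-\eta(pu/(p+u))$, which has the stated limit. ∎

## III. SYSTEM MODEL

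Let $m=K-1\ge2$. Over $n$ channel uses, the receivers observe
$$Y_i=X_i+Z_i\quad(i\le m),\qquad Y_K=X_K+\sqrt a\sum_{i=1}^mX_i+Z_K.$$
The power constraints are $\|X_i\|^2\le P$ for $i\le m$ and $\|X_K\|^2\le P_K$. The messages $W_1,\dots,W_K$ are independent and uniform, and each encoder may use private randomness. Receiver $i$ must decode $W_i$ with vanishing error probability. As in [1], secrecy means that the normalized leakage $I(W;Y_K)$ tends to zero, where $W=(W_1,\dots,W_m)$. The supremum of the achievable $R_{sum}=\sum_{i=1}^KR_i$ is $C_{sum}$.

We divide $Y_K$ by $\sqrt a$ and write
$$Y=U+\sqrt tZ,\quad U=S+A,\quad S=\sum_{i=1}^mX_i,\quad A=\frac{X_K}{\sqrt a},\quad t=\frac1a.$$
From now on $v=P/(1+P)$.

## IV. ACHIEVABLE RATES

*Theorem 1:* Let $a>1+1/P$ and $1\le Q\le P_K/a$. The following rates are achievable:
$$R_i=C(P)-\frac1{2m}\log\frac{mP+Q}{Q}\quad(i\le m),\qquad R_K=\Big[C(P_K+maP)-\tfrac12\log\frac{mP+Q}{v}\Big]^+.\tag{7}$$

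*Proof:* We treat $N$ channel uses as one letter and take $\Lambda$ from Lemma 2. Let the $X_i$ be Gaussian with variance $P$. Let $A=A_1+A_2$, where $A_1,A_2$ are independent Gaussians with variances $P_K/a-Q$ and $Q$. Define
$$\Theta_i=X_i\bmod\Lambda,\qquad \Theta=(\Theta_1,\dots,\Theta_m),\qquad V=(A_1,\ A_2\bmod\Lambda).$$
The variable $\Theta$ is a public dither and $V$ carries $W_K$. The choice of $A_2$ within its coset is the jamming signal.

Draw an i.i.d. sequence of $\ell$ letters $\Theta$, known to all nodes, and let $n=\ell N$. User $i\le m$ draws $\exp(n(R_i+R'))$ codewords from the law of $X_i$ given $\Theta_i$. It groups them into bins of size $\exp(nR')$ and sends a random word from bin $W_i$. User $K$ draws an i.i.d. codebook from the law of $V$ and generates $A$ from its conditional law given $V$. By the usual random coding argument, decoding is reliable as $\ell\to\infty$ if
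$$R_i+R'<I(X_i;Y_i|\Theta_i),\qquad R_K<I(V;Y|\Theta).\tag{8}$$

To bound the leakage, give the eavesdropper the transmitted $V$ sequence. For $J\subseteq\{1,\dots,m\}$, let $\iota_J$ be the $\ell$-letter information density between $X_J$ and $Y$ given $(V,\Theta)$. Given $W$, the output density is an average over tuples of codewords in the selected bins. The tuples that agree with the transmitted one exactly on $J$ contribute, in expectation, at most $\exp(\iota_J-n|J|R')$ times the i.i.d. output density. Jensen's inequality, applied as in [18], bounds the average normalized leakage by
$$\frac1n\mathbb E\log\Big(1+\sum_{J\ne\emptyset}\exp(\iota_J-n|J|R')\Big).$$
Independence and symmetry give $I(X_J;Y|V,\Theta)\le\frac{|J|}mI(X_{1,\dots,m};Y|V,\Theta)$. By the law of large numbers, the leakage therefore vanishes if
$$mR'>I(X_{1,\dots,m};Y|V,\Theta).\tag{9}$$

We evaluate (8) and (9) with (6), omitting terms that vanish as $N\to\infty$. Note that $t<v<1\le Q$.

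1) With $(p,u)=(P,1)$, we get $I(\Theta_i;Y_i)=0$. Hence $I(X_i;Y_i|\Theta_i)=C(P)$.

2) With $(p,u)=(P,t+P_K/a)$, we get $I(\Theta;Y)\le\sum_iI(\Theta_i;X_i+A+\sqrt tZ)=0$. Hence $h(Y|\Theta)=g(t)+C(P_K+maP)$.

3) The pair $(V,\Theta)$ determines $A_1$ and $(S+A_2)\bmod\Lambda$. With $(p,u)=(mP+Q,t)$, we get $h(Y|V,\Theta)\le g(t)+\frac12\log\frac{mP+Q}v$.

4) With $(p,u)=(Q,t)$, we get $h(Y|V,\Theta,X_{1,\dots,m})=g(t)+\frac12\log\frac Qv$.

These give (7), in which $R_i\ge0$ because $Q\ge1$. Finally, reduce the input variances by an arbitrarily small amount. The law of large numbers and Markov's inequality then give a fixed dither sequence and fixed codebooks that meet the power, error and secrecy requirements together. ∎

## V. UPPER BOUND ON THE SECRECY SUM RATE

*Theorem 2:* There is an absolute constant $c_0>1$ such that, if $K\ge3$, $P\ge c_0K$ and $a\ge1+c_0/P$, then for every $P_K$,
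$$C_{sum}\le(m-1)C(P)+C(P_K+maP)-\tfrac12\log(4m).\tag{10}$$

Define the entropy deficit of user $i$ at noise level $u$ as
$$d_i(u)=g(P+u)-h(X_i+\sqrt uZ').$$
Thus $I(X_i;Y_i)=C(P)-d_i(1)$. The theorem rests on the following inequality, in which $A$ has no power constraint.

*Proposition 1:* Assume the hypotheses of Theorem 2. Let $(W_1,X_1),\dots,(W_m,X_m),A$ be independent, with $\|X_i\|^2\le P$ and $\|A\|<\infty$. Then, in every dimension,
$$I(U;Y)+I(W;Y)+\sum_{i=1}^mI(X_i;Y_i|W_i)\ge\tfrac12\log\big(4m(1+P)\big)-\sum_{i=1}^md_i(1).\tag{11}$$

*Proof of Theorem 2:* Fano's inequality and the power constraints give
$$R_K\le h(Y)-h(Y|W_K)+o(1)\le C(P_K+maP)-I(U;Y|W_K)+o(1).$$
Since $W_K$ is decodable from $Y$, secrecy implies $I(W;Y|W_K)=o(1)$. Hence
$$\sum_{i=1}^mR_i\le\sum_{i=1}^m\big[C(P)-d_i(1)-I(X_i;Y_i|W_i)\big]-I(W;Y|W_K)+o(1).$$
Add the two bounds and apply (11) conditionally on each value of $W_K$. ∎

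The rest of this section proves Proposition 1. We bound $I(U;Y)$ and $I(W;Y)$ separately, conditionally on a weak observation of $A$. We then average over the strength of that observation so that the uncontrolled terms cancel.

### A. Setup

Let $\varepsilon$ be a small absolute constant. All constants implied by $O(\cdot)$ are absolute. Put
$$c_0=\varepsilon^{-3},\qquad L=\varepsilon^2P,\qquad s_1=\frac\varepsilon{mP}.$$
The hypotheses imply $m\le\varepsilon L$ and $\sqrt a\ge1+1/L$. We may assume $\mathbb EX_i=0$.

Apply Lemma 1 to $X_i$ with $p=P$ and $s=0$, and substitute $r=1/w$. This gives
$$d_i(u)=\tfrac12\int_u^\infty\frac{\varphi_i(w)}{(P+w)^2}\,dw,\tag{12}$$
where $\varphi_i(w)=P^2\chi_i(1/w)$ is nonincreasing. It is nonnegative because $\chi_i(0)\ge0$. So $d_i$ is nonnegative and nonincreasing.

Next apply Lemma 1 to $A$ with $p=mP$. From here on, $G_s,q,\sigma,\chi$ refer to this application. For $0\le s\le s_1$, write
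$$G=G_s,\qquad q=q(s),\qquad T=mP+q,\qquad\Delta=q-\sigma(s).$$
Then $mP/(1+\varepsilon)\le q\le mP$. The quantity $\Delta$ may have either sign. With $s_*=1/(1.05L)$, define
$$D(s)=\tfrac12\int_s^{s_*}q(r)^2\big(\chi(r)-\chi(s)\big)\,dr.$$
Since $\chi$ is nondecreasing, $D$ is nonnegative and nonincreasing.

In Subsections A–C, $s$ is fixed and all information quantities involving $A$ are conditioned on $G$. We may therefore subtract $\mathbb E[A|G]$ from $A$, $U$ and $Y$. After doing so, $\|A\|^2=q-\Delta$.

Let $F$ be a linear combination of the $X_i$, $A$ and independent Gaussian noises. Let $\nu(F)$ be the value $\|F\|^2$ would take if $\|X_i\|^2=P$ and $\|A\|^2=q$. Define
$$\operatorname{def}(F)=g(\nu(F))-h(F|G).$$
This is invariant under scaling of $F$. Since $\int_s^{s+1/u}q(r)^2dr=q^2/(q+u)$, equation (5) gives
$$\operatorname{def}(A+\sqrt uZ')-\frac\Delta{2(q+u)}\ \begin{cases}\ge D(s)&\text{if }u\le1.01L,\\ \le D(s)&\text{if }u\ge1.09L.\end{cases}\tag{13}$$

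Finally, let $\hat U=\mathbb E[U|Y,G]$ and
$$\mu=\|U-\hat U\|^2,\qquad \xi=S-\frac{mP}TU=\frac qTS-\frac{mP}TA,\qquad x=\langle\xi,U-\hat U\rangle.$$
Here $\mu$ measures how poorly the sum can be decoded. The term $x$ is sensitive to misalignment between $S$ and $A$. We will use
$$\|\xi\|^2\le\frac{mPq}T-\Big(\frac{mP}T\Big)^2\Delta.\tag{14}$$

### B. A sum in which only one term is noisy

*Lemma 3:* Fix $j\le m$, $u_0\in[1,L]$ and $b_1,b_2\in[1-2\varepsilon^2,1]$. Let $F=M+B$, where
$$M=b_1(X_j+\sqrt{u_0}Z'),\qquad B=\sum_{i\ne j}X_i+b_2A.$$
Then
$$\operatorname{def}(F)\le\frac{b_2^2\Delta}{2\nu(F)}+\Big(\frac qT+O(\varepsilon^2)\Big)D(s)+d_j(u_0)-d_j(u_0+1.11L)+\lambda\Big[d_j(u_0)+\sum_{i\ne j}d_i(1)\Big],\tag{15}$$
where $\lambda=(1+O(\varepsilon))/(2m)$ depends only on $m$ and $\varepsilon$.

*Proof:* Let $\gamma$ be the larger root of $\gamma(1-\gamma)\nu(M)=1.1L$, so that $1-\gamma=O(\varepsilon^2)$. Let $N'$ be independent Gaussian noise of variance $1.1L$, and put $F'=B+\gamma M+N'$. The inequality $I(B;F|G)\ge I(B;F'|G)-I(B;F'|F,G)$ reads
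$$h(F|G)-h(M)\ge h(F'|G)-h(\gamma M+N')-h(F'|F,G)+h(N').\tag{16}$$
We have $\nu(\gamma M+N')=\gamma\nu(M)$. Put $k=\nu(F')/\nu(F)$ and $\rho=(1-k)\nu(F')$. Then
$$1-k=\frac{(1-\gamma)\nu(M)}{\nu(F)},\qquad\|F'-kF\|^2\le\rho-(1-k)^2b_2^2\Delta.$$
Bound $h(F'|F,G)$ by (4). The $g$ terms in (16) cancel, leaving
$$\operatorname{def}(F)\le\operatorname{def}(M)-\operatorname{def}(\gamma M+N')+\operatorname{def}(F')-\frac{(1-k)b_2^2\Delta}{2\nu(F')}.\tag{17}$$
Here $\operatorname{def}(M)=d_j(u_0)$, and
$$\operatorname{def}(\gamma M+N')=d_j\Big(u_0+\frac{1.1L}{\gamma^2b_1^2}\Big)\ge d_j(u_0+1.11L).$$

Split $N'$ into independent parts. Add a part of variance one to each $X_i$ with $i\ne j$, and add the remainder to $b_2A$. Then $F'$ is the sum of $\gamma M$, the $m-1$ noisy vectors $X_i$, and $b_2(A+\sqrt{u_A}Z'')$, where
$$u_A=(1.1L-m+1)/b_2^2\ge1.09L.$$
Apply (3) given $G$, with weights proportional to the values of $\nu$. It bounds $\operatorname{def}(F')$ by the weighted average of the deficits of these summands.

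We have $\nu(F')=T(1+O(\varepsilon^2))$. Each user's weight is therefore $(P/T)(1+O(\varepsilon^2))$, which is at most $\lambda$ for a suitable $\lambda=(1+O(\varepsilon))/(2m)$. The weight of the last summand is $b_2^2(q+u_A)/\nu(F')=q/T+O(\varepsilon^2)$. By (13), that summand contributes at most
$$\frac{b_2^2\Delta}{2\nu(F')}+\Big(\frac qT+O(\varepsilon^2)\Big)D(s).$$
Substitution in (17) gives (15). ∎

### C. Bounds on the two information terms

Define
$$\Phi(s)=I(U;Y|G_s),\qquad\Psi(s)=I(W;Y|G_s)+\sum_iI(X_i;Y_i|W_i).$$
The left side of (11) is $\Phi(0)+\Psi(0)$.

*Lemma 4:*
$$\Phi(s)\ge\tfrac12\log\frac Tv-\frac\Delta{2T}+\frac x{mP}+\Big(\sqrt a-\frac1v\Big)\mu-\Big(\frac qT+O(\varepsilon^2)\Big)D(s)-\Gamma_1,\tag{18}$$
where
$$\Gamma_1=\sum_i\Big\{\frac{d_i(1)-d_i(1.12L)}m+\lambda d_i(1)\Big\}.$$

*Proof:* Let $Z$ be the *same* vector that appears in $Y=U+\sqrt tZ$. Define
$$F_j=U-X_j+v(X_j+Z),\qquad\kappa=1-v/T.$$
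Thus $F_j$ replaces one codeword by its linear estimate from a unit-noise observation, and $\nu(F_j)=\kappa T$.

Let $U'$ be a conditionally independent copy of $U$ given $(Y,G)$. Data processing gives $I(F_j;U'|G)\le I(Y;U'|G)=\Phi(s)$. Hence
$$\Phi(s)\ge h(F_j|G)-h(F_j|U',G).\tag{19}$$
With $\xi_j=X_j-(P/T)U$, we have $\sum_j\xi_j=\xi$ and
$$F_j-\kappa U'=\kappa(U-U')-\frac vP\xi_j+vZ.$$
The second moments we need are
$$\|U-U'\|^2=2\mu,\qquad\sum_j\langle\xi_j,U-U'\rangle=x,\qquad\langle\xi_j,Z\rangle=0,$$
$$\|\xi_j\|^2\le P\Big(1-\frac PT\Big)-\frac{P^2}{T^2}\Delta,\qquad\langle Z,U-U'\rangle=\sqrt a\,\langle Y-U,U-\hat U\rangle=-\sqrt a\,\mu.$$
Since $v^2+v^2/P=v$, it follows that
$$\frac1m\sum_j\|F_j-\kappa U'\|^2\le\kappa v+2\kappa^2\mu-2\kappa v\sqrt a\,\mu-\frac{2\kappa v}{mP}x-\frac{v^2}{T^2}\Delta.$$
Apply (4) with $\rho=\kappa v$ in (19), and average over $j$:
$$\Phi(s)\ge\tfrac12\log\frac Tv-\frac1m\sum_j\operatorname{def}(F_j)+\frac x{mP}+\Big(\sqrt a-\frac\kappa v\Big)\mu+\frac{v\Delta}{2\kappa T^2}.$$
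Now use Lemma 3 with $b_1=v$, $b_2=1$ and $u_0=1$. The coefficient of $\Delta$ becomes $v/(2\kappa T^2)-1/(2\kappa T)=-1/(2T)$. Since $\kappa\le1$ and $1+1.11L\le1.12L$, we obtain (18). ∎

*Lemma 5:*
$$\Psi(s)\ge\tfrac12\log\frac Tq+\frac{mP\Delta}{2qT}-\frac xq-\frac\mu{2L}+\Big(\frac{mP}T-O(\varepsilon^2)\Big)D(s)-\Gamma_2,\tag{20}$$
where
$$\Gamma_2=\sum_i\Big\{\frac{d_i(L)-d_i(2.11L)}m+\frac\lambda md_i(L)+\lambda\Big(1-\frac1m\Big)d_i(1)\Big\}.$$

*Proof:* Let $b$ be the larger root of $b(1-b)q=L$. Then $1-2\varepsilon^2\le b<1$. Put
$$F=S+bA+\sqrt LZ',\qquad k=\frac{mP+bq}T,$$
so that $\nu(F)=kT$. We have
$$I(W;Y|G)\ge I(W;F|G)-I(W;F|Y,G),\qquad I(W;F|G)=I(S;F|G)-I(S;F|W,G).$$
Data processing, independence and $L\ge1$ give
$$I(S;F|W,G)\le I(S;S+\sqrt LZ'|W)\le\sum_iI(X_i;Y_i|W_i).$$
Also $I(W;F|Y,G)\le h(F|Y,G)-g(L)$. Therefore
$$\Psi(s)\ge I(S;F|G)-\big[h(F|Y,G)-g(L)\big].\tag{21}$$

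We have $\nu(bA+\sqrt LZ')=bq$ and $L/b^2\le1.01L$. So (13) gives
$$I(S;F|G)\ge\tfrac12\log\frac{kT}{bq}-\operatorname{def}(F)+\frac{b\Delta}{2q}+D(s).\tag{22}$$
Next,
$$F-k\hat U=\sqrt LZ'+(1-b)\xi+k(U-\hat U).$$
Apply (4) and (14) with $\rho=L+(1-b)^2mPq/T=(1-b)qk$. Using $kb\le1$, we get
$$h(F|Y,G)-g(L)\le\tfrac12\log\frac kb+\frac xq+\frac\mu{2L}-\frac{(1-b)(mP)^2\Delta}{2qkT^2}.\tag{23}$$
Bound $\operatorname{def}(F)$ by Lemma 3 with $b_1=1$, $b_2=b$ and $u_0=L$, averaged over $j$. In (21)–(23), the coefficient of $\Delta$ is then
$$-\frac{b^2}{2kT}+\frac b{2q}+\frac{(1-b)(mP)^2}{2qkT^2}=\frac{mP}{2qT}.$$
Collecting the remaining terms gives (20). ∎

We need one more estimate. Let $\sigma_Y(s)=\|A-\mathbb E[A|Y,G_s]\|^2$. Since $A-(q/T)\hat U=-\xi+(q/T)(U-\hat U)$, (14) gives
$$\sigma_Y(s)\le\frac{mPq}T-\Big(\frac{mP}T\Big)^2\Delta-\frac{2q}Tx+\frac{q^2}{T^2}\mu.\tag{24}$$

### D. Averaging over the observation

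The chain rule and (2) give
$$\Phi(0)=\Phi(s)+I(G_s;Y)=\Phi(s)+\tfrac12\int_0^s(\sigma-\sigma_Y),$$
$$\Psi(0)\ge\Psi(s)-I(A;G_s|Y)=\Psi(s)-\tfrac12\int_0^s\sigma_Y.$$
Define
$$f(s)=1-\frac s{s_1},\qquad\tilde f(s)=\frac{q(s)}{mP}f(s).$$
Both decrease from $1$ to $0$ on $[0,s_1]$. Because $q'=-q^2$, their negative derivatives are the probability densities
$$\alpha=\frac{mP}\varepsilon,\qquad\tilde\alpha=\frac{\alpha q+q^2f}{mP}\le(1+\varepsilon)\alpha.$$
Average the relation for $\Phi(0)$ with $\alpha$ and the relation for $\Psi(0)$ with $\tilde\alpha$. Since $f+\tilde f=fT/(mP)$,
$$\Phi(0)+\Psi(0)\ge\int_0^{s_1}\Big[\alpha\Phi+\tilde\alpha\Psi+\frac f2(q-\Delta)-\frac{fT}{2mP}\sigma_Y\Big]ds.\tag{25}$$
Insert (18), (20) and (24) in the integrand. We examine each kind of term.

1) The coefficient of $x$ is
$$\frac\alpha{mP}-\frac{\tilde\alpha}q+\frac{fq}{mP}=0.$$

2) The coefficient of $\Delta$ is
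$$-\frac\alpha{2T}+\frac{\tilde\alpha\,mP}{2qT}-\frac f2+\frac{f\,mP}{2T}=0.$$

3) The coefficient of $\mu$ is
$$\alpha\Big(\sqrt a-\frac1v\Big)-\frac{\tilde\alpha}{2L}-\frac{fq^2}{2mPT}\ge\alpha\Big[\frac1L-\frac1P-\frac{1+\varepsilon}{2L}-\frac\varepsilon{4mP}\Big]\ge0.$$
These terms can be dropped.

4) The coefficient of $D(s)$ is
$$\frac{\tilde\alpha\,mP-\alpha q}T-O(\varepsilon^2)\alpha=\frac{q^2f}T-O(\varepsilon)mP\ge mP\Big(\frac{f(s)}4-c_1\varepsilon\Big)$$
for an absolute constant $c_1$. The last expression is decreasing in $s$ and has a positive integral if $c_1\varepsilon<1/8$. Since $D$ is nonnegative and nonincreasing, these terms have a nonnegative integral.

5) The user deficits contribute $-\Gamma_1-\Gamma_2$.

6) The remaining terms are
$$\frac\alpha2\log\frac Tv+\frac{\tilde\alpha}2\log\frac Tq=-\frac d{ds}\Big[\frac f2\log\frac Tv+\frac{\tilde f}2\log\frac Tq\Big].$$
Their integral is $\frac12\log\frac{2mP}v+\frac12\log2=\frac12\log(4m(1+P))$.

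We conclude that
$$\Phi(0)+\Psi(0)\ge\tfrac12\log\big(4m(1+P)\big)-\Gamma_1-\Gamma_2.\tag{26}$$

### E. Paying for the deficits

It remains to show that $\Gamma_1+\Gamma_2\le\sum_id_i(1)$. By (12),
$$\sum_id_i(1)-\Gamma_1-\Gamma_2=\tfrac12\sum_i\int_1^\infty\frac{(1-\omega(w))\,\varphi_i(w)}{(P+w)^2}\,dw,\tag{27}$$
where $\omega$ is the following step function. The last column uses $m\ge2$.

| Range of $w$ | $\omega(w)$ | Upper bound |
|---|---|---|
| $[1,L)$ | $1/m+\lambda(2-1/m)$ | $7/8+O(\varepsilon)$ |
| $[L,1.12L)$ | $2/m+2\lambda$ | $3/2+O(\varepsilon)$ |
| $[1.12L,2.11L)$ | $1/m+2\lambda$ | $1+O(\varepsilon)$ |
| $[2.11L,\infty)$ | $2\lambda$ | $1/2+O(\varepsilon)$ |

Consider $\int_1^\tau(1-\omega(w))(P+w)^{-2}dw$. It is nonnegative for $\tau\le L$. On $[1,2.11L]$ we have $(P+w)^2=P^2(1+O(\varepsilon^2))$. So for $L\le\tau\le2.11L$ the integral is at least
$$\frac L{P^2}\Big(\frac18-0.06-O(\varepsilon)\Big)>0.$$
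Beyond $2.11L$ the integrand is positive. Thus the integral is nonnegative for every $\tau\ge1$.

Each $\varphi_i$ is nonnegative and nonincreasing, so it is a mixture of indicators of intervals starting at $1$. Hence (27) is nonnegative. Together with (26), this proves Proposition 1 for a sufficiently small absolute $\varepsilon$. ∎

*Remark 1:* The sharing of $Z$ in Lemma 4 produces the positive term $(\sqrt a-1/v)\mu$. This term pays for using the nonlinear estimate $\hat U$ in (23) and (24). The averaging in (25) is needed because user $K$ can superimpose a coarse message layer on its jamming signal at no cost in sum rate. Bounds that see only the variance of $A$ would be loose for such inputs.

## VI. COMPARISON OF THE ACHIEVABLE RATE AND THE UPPER BOUND

*Theorem 3:* Let $K\ge3$, $P\ge c_0K$, $a\ge1+c_0/P$ and $P_K\ge(K-1)aP$. Then the secrecy sum capacity is given by (1). It is attained at
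$$R_i=C(P)-\frac{\log2}{2(K-1)}\quad(i<K),\qquad R_K=\tfrac12\log\frac{1+P_K+(K-1)aP}{2(K-1)(1+P)}.$$

*Proof:* Take $Q=mP$ in Theorem 1. This gives the stated rates, and their sum equals the right side of (10). ∎

At this point the jamming power equals the total interference power. The confidential users together give up half a bit, for every $K$.

The upper bound of [1, Theorem 3] is $(K-2)C(P)+C(P_K)$ in this setting. It exceeds (1) by an amount between $\frac12\log(2(K-1))$ and $\frac12\log(4(K-1))$. So in this regime, a gap logarithmic in $K$ from that bound is unavoidable for every code.

The lattice structure matters. For $a,P\ge1$ and $P_K\ge maP$, run the coding argument of Section IV with no dither, $V=A_1$ and $Q=mP-t$. This is Gaussian coding with Gaussian jamming, and its sum rate equals the right side of (1) minus
$$\tfrac12\log\frac{aP}{1+P}.$$
The loss is unbounded in $a$. For $1\le a<1+1/P$ it is negative, so (1) fails there. The condition $a\ge1+c_0/P$ is therefore sharp up to the value of $c_0$.

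Finally, keep the hypotheses of Theorem 2 and let $a\le P_K<maP$. Put $\theta=P_K/(maP)$. Theorem 1 with $Q=P_K/a$ is within $\log\frac{1+\theta}{2\sqrt\theta}$ of (10). This gap is below $0.09$ bit for $\theta\ge1/2$.

## VII. CONCLUSION

We have determined the exact secrecy sum capacity of the symmetric Gaussian many-to-one interference channel under strong interference, when the interfered user is at least as strong as its interference and $P\ge c_0K$. Lattice coding with lattice jamming is optimal among all codes, including those with arbitrary stochastic encoders. The converse shows that any gain in alignment beyond that of a lattice costs the interfering users at least as much rate on their own links.

The constant $c_0$ from our proof is large, and we have not optimized it. We do not obtain the exact capacity for unequal interferers or for $P_K<(K-1)aP$, which includes the very strong interference regime of [1].
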